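# On the Computability and Complexity of Conditioning in Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackerman, Freer, and Roy showed that a computable joint distribution can have a noncomputable conditional distribution, which appears to rule out general inference for probabilistic programs. We show that general inference is possible for all programs that produce their observation by finitely many exact real operations, with unrestricted recursion and arbitrary computable analytic primitives. No noise, density, or likelihood is required. Each such language, once equipped with a local equation solver, contains one program that samples the posterior of every almost surely terminating model to any prescribed mean error in total variation. A Turing machine can condition the programs of the language if and only if it can simulate them. We also give a polynomial-time reduction from conditioning on probability-zero observations to constraint solving, extending a theorem of Jerrum, Valiant, and Vazirani to the reals. Finally, if a $T$-step program built from standard functions has an output density bounded by $2^b$, then $b+O(T^2+\log(1/\varepsilon))$ digits of the observation determine the posterior over execution paths to mean error $\varepsilon$. Efficient inference for all efficiently simulable models of this kind is therefore equivalent to the nonexistence of infinitely-often one-way functions.

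## 1. Introduction

Probabilistic programming aims to separate modeling from inference. The user writes a simulator, and a general procedure conditions it on data. For discrete data, rejection sampling is such a procedure, and the complexity of the task is well understood. Continuous data have probability zero, and so another method is needed.

Ackerman, Freer, and Roy [2019] proved that no method works for all computable joint distributions. They offered this as the reason that probabilistic languages support continuous observations only in part. They also asked for a theory that accounts for the practical success of conditioning, and proposed carrying the discrete complexity theory over to the continuous setting.

We address these problems for Turing-complete languages in which a real number is a value returned by a halting computation. In these languages, universal inference is possible. The only obstruction to running it on a Turing machine is the problem of recognizing when an expression is zero, which already obstructs simulation. Moreover, the basic complexity bounds for discrete inference survive.

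We first explain the setting and the sense in which we compute a posterior. We then discuss earlier work and list our results.

### 1.1 Probabilistic Programming

A program can deliver a real number in two ways. It can run forever, printing better and better approximations. Or it can draw random reals, apply operations such as $\times$ and $\exp$, branch on comparisons, and eventually return a value. The noncomputable examples are of the first kind: they simulate a Turing machine, possibly forever, while emitting digits. The second kind is the usual idealization of languages such as Church [Goodman et al. 2008], and is the one adopted in much of their semantics [Mak et al. 2021; Huot et al. 2023].

We study programs of the second kind that halt with probability one. They can simulate arbitrary Turing machines and can have infinitely many execution paths. Their outputs can mix atoms, curves, and surfaces of different dimensions, reached along many paths by noninjective maps. Only the observation has to be produced in finite time. Latent objects, such as a random measure generated lazily, can be infinite.

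### 1.2 Conditional Probability

A conditional distribution is determined only up to a null set of observations. For a terminating program it can be discontinuous everywhere on every set of measure one [Ackerman et al. 2019, Prop. 5.1]. Our guarantees are therefore averaged over the observation.

In particular, for each $\delta>0$ we compute the posterior to arbitrary precision at all observations outside a set of probability $\delta$. The earlier negative result excludes this kind of computability: the conditional distribution constructed there is computable on no set of measure greater than $5/6$ [Ackerman et al. 2019, Cor. 7.7].

### 1.3 Other Related Work

**1.3.1 Computable disintegration.** Hoyrup, Rojas, and Weihrauch [2011] determine the degree of noncomputability of the Radon–Nikodym operator. Ackerman, Freer, and Roy [2017] do the same for continuous disintegration. The positive results of Ackerman et al. [2019] assume a discrete observation, a suitable computable conditional density, or exchangeability. We use the notion of $L^1$-computability studied by Hoyrup and Rojas [2009].

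**1.3.2 Disintegration of programs.** Symbolic disintegration [Shan and Ramsey 2017; Narayanan and Shan 2020] is sound, but can fail to return an answer. Beutner, Ong, and Zaiser [2022] compute guaranteed posterior bounds when the program supplies likelihood weights. Saad [2026] gives a measure-theoretic Bayes rule for a large class of programs, and proves the consistency of likelihood weighting.

The closest antecedent of Section 4 is the theorem of Huot et al. [2023] that programs with piecewise analytic primitives have distributions carried by countably many manifolds. We need an effective form of that theorem. We also borrow symbolic execution from Mak et al. [2021], and the principle that explanations of lowest dimension prevail from Wu et al. [2018].

**1.3.3 Complexity of discrete inference.** Discrete posteriors can be sampled in polynomial time with an NP oracle [Jerrum et al. 1986; Bellare et al. 2000]. They can be sampled efficiently on average if one-way functions do not exist [Impagliazzo and Luby 1989]. Chistikov, Dimitrova, and Majumdar [2017] extend hashing methods to volumes in linear real arithmetic. Their error is additive, which does not suffice for conditioning on null events.

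**1.3.4 Tame geometry.** Our estimates rest on Khovanskii's [1991] bounds. Lemma 7.4 is a quantitative Sard theorem in the tradition of Yomdin and Comte [2004]. Regularity of densities of polynomial images is studied by Bogachev, Kosov, and Zelenov [2018] and Kosov and Zhukova [2026]. Their smoothness exponents decay with the degree, which for a program can be exponential in the running time.

### 1.4 Summary of Results

Sections 2 and 3 give definitions. Section 4 constructs a lossless change of coordinates under which the observation of every model has a density.

Theorem 5.1 provides a universal conditioning program. Given a model, a tolerance $\varepsilon$, and an observation, it returns an execution that reproduces the observation exactly, or reports failure. Its mean total variation distance from the posterior is at most $\varepsilon$.

Theorem 6.2 shows that, on Turing machines, conditioning a language is equivalent to simulating it. Both are possible for the algebraic language. With $\exp$ added, both are equivalent to the decidability of the real exponential field, which is open and follows from Schanuel's conjecture (Corollary 6.3). No conjecture is needed, whatever the primitives, when comparisons are almost never ties and the observation has a density or is computed algebraically from a variable that has one (Theorem 6.4).

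The remaining sections concern efficiency. Theorem 8.6 samples the posterior of a time-$T$ program in time polynomial in $T$ and $\log(1/\varepsilon)$, given a constraint solver. It makes no assumption on the distribution of the observation. Programs that go beyond rational arithmetic also require one call to a maximizer. Theorem 9.1 bounds the number of digits of the observation that matter, and Corollary 9.2 derives the equivalence with one-way functions.

## 2. Programs with Exact Real Operations

We use standard notions of computable analysis, as in Ackerman et al. [2019, §2]. Euclidean spaces carry the maximum norm, and $\mathbb R^0$ is a point. A **box** is a product of nondegenerate bounded intervals with rational endpoints. For a set $S$ of coordinates, $x_S$ is the corresponding subvector of $x$.

### 2.1 Primitives and Expressions

**Definition 2.1 (Library).** A **library** is a sequence, possibly finite or empty, of real-analytic functions on open subsets of Euclidean spaces. We require that the domains be c.e. open, and that the functions and their first derivatives be computable on them, uniformly in the index.

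Let $F$ be an analytic map from an open subset of $\mathbb R^n$ to $\mathbb R^n$. A closed box $W$ in its domain is an **inversion box** if $\|\mathrm{Id}-M\,DF\|<\frac12$ throughout $W$ for some rational matrix $M$. Then $F$ is injective on $W$ and has nonsingular derivative there. Every point at which $DF$ is nonsingular is interior to an inversion box.

**Definition 2.2 (Expression).** The **expressions** over a library are generated from its members and the rational polynomials by tupling, composition, and local inversion. Local inversion takes $F$ and an inversion box $W$ to the inverse of $F$ on the interior $W^\circ$.

Every expression is analytic, has a c.e. open domain, and is computable together with its derivative, uniformly. For a local inverse, this follows by iterating the contraction $v\mapsto v+M(y-F(v))$. The domain of the inverse is the union of the sets $\{y:|M(y-F(v_0))|<r/2\}$, taken over closed rational balls in $W^\circ$ with center $v_0$ and radius $r$.

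By compactness, it is semidecidable that an expression is defined on a closed box, that it is positive there, or that the box is an inversion box. We regard the required verifications as part of the code of an expression.

**Definition 2.3 (Identity problem).** The problem $\mathrm{Zero}$ asks, given a real-valued expression $t$ and a closed box $W$ verified to lie in its domain, whether $t$ vanishes identically on $W$.

If the answer is no, then the zeros of $t$ in $W$ form a null set, by analyticity.

### 2.2 Programs and Models

Data consist of a discrete label and a finite list of reals, so the space of data is
$$\mathbb X:=\bigsqcup_{\ell,m\in\mathbb N}\{\ell\}\times\mathbb R^m .$$
Let $\lambda$ be Lebesgue measure on each component, with unit mass when $m=0$.

A **program** is a Turing machine with unboundedly many real registers, in the manner of Blum, Shub, and Smale [1989]. It can draw a uniform number from $(0,1)$. It can apply to its registers an expression whose code it has written, diverging if they lie outside the domain. It can test whether a register is negative, zero, or positive. Its input and output lie in $\mathbb X$. Local inversion makes division and roots available even over the empty library, and we call that language **algebraic**.

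**Definition 2.4 (Model).** A **model** is a program without input that halts almost surely. Its output is the **observation** $\mathsf X$. Its **trace** $\mathsf U$ is the prefix that it consumes of the i.i.d. uniform stream $\omega=(\omega_1,\omega_2,\dots)$. It is **tie-free** if, almost surely, no test has the outcome zero.

Thus $\mathsf X=G(\mathsf U)$, where $G$ is the deterministic program that replays a trace and halts exactly on the complete traces of halting runs. The law of $\mathsf U$ is $\lambda$ restricted to the domain of $G$.

### 2.3 Generic Points and Presentations

Consider the countable family consisting of all real-valued expressions and all minors of Jacobian matrices of expressions. A point is **generic** if every member of this family that vanishes at the point vanishes on a neighborhood of it. Almost every point is generic.

A **cube** is an open dyadic cube in a component of $\mathbb X$. Generic points have no rational coordinates, and so lie in arbitrarily small cubes.

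A deterministic program $G$ can be executed symbolically on a cube $Q$, with its registers holding expressions in the input. We say that $Q$ is **resolved** for $G$ if this execution halts, every expression that occurs is defined on $\overline Q$, and every tested expression is positive on $\overline Q$, negative on $\overline Q$, or identically zero there. In that case $G=(\ell,f)$ on $Q$, for a label $\ell$ and an expression $f$.

**Lemma 2.5.** *The resolved cubes are c.e. relative to $\mathrm{Zero}$, uniformly in $G$. All sufficiently small cubes around a generic point of the domain of $G$ are resolved.*

*Proof.* Each condition is semidecidable relative to $\mathrm{Zero}$. The run at a generic point $z$ involves finitely many expressions, all defined near $z$. Those that are nonzero at $z$ keep their sign nearby, and the others vanish nearby. ∎

**Definition 2.6 (Presentation).** A **presentation** of a partial map $G\colon\mathbb X\to\mathbb X$ is a list of disjoint cubes $Q_i$ covering almost all of its domain, with labels $\ell_i$ and expressions $f_i$ defined on $\overline{Q_i}$, such that $G=(\ell_i,f_i)$ almost everywhere on $Q_i$. It is **regular** if each $i$ also comes with a set $I_i$ of input coordinates and an inversion box for
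$$F_i(z):=(f_i(z),\,z_{I_i^c})$$
whose interior contains $\overline{Q_i}$.

Up to a null set, a cube minus finitely many cubes is a finite union of cubes. Hence any enumeration of overlapping cubes with such data can be effectively made disjoint, and we do this without comment.

By Lemma 2.5, every deterministic program has a presentation computable from $\mathrm{Zero}$. For the replay map of a tie-free model no oracle is needed, because the cubes resolved without ties already cover almost every trace.

## 3. Computable Conditional Probabilities and Distributions

We consider inference both by programs of the language and by ordinary Turing machines.

**Definition 3.1 (Error of a sampler).** Suppose that a randomized procedure returns $\mathsf U'$ on input $\mathsf X$. Its **error** is the total variation distance between the laws of $(\mathsf X,\mathsf U')$ and $(\mathsf X,\mathsf U)$.

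Equivalently, the error is the mean over $x\sim\mathbb P_{\mathsf X}$ of the total variation distance between the output distribution and $\mathbb P[\mathsf U\mid\mathsf X=x]$.

A **test function** is a continuous, compactly supported function on $\mathbb X$ that is piecewise multilinear on a dyadic grid, with rational values at the vertices. Test functions are dense in $L^1(\nu)$ for every locally finite Borel measure $\nu$. A **box event** is an event that a prefix of $\omega$ lies in a given open box.

**Definition 3.2 (Inference algorithm).** An **inference algorithm** for a class of models is a Turing machine that, given a model in the class, a box event $B$, and a rational $\varepsilon>0$, returns a test function $\varphi$ with
$$\mathbb E\,\bigl|\mathbb P[B\mid\mathsf X]-\varphi(\mathsf X)\bigr|<\varepsilon .$$

**Lemma 3.3.** *Suppose that a model has an inference algorithm. Let $\mathsf Y$ be a $\mathbb P$-almost computable function of $\omega$ with values in a computable Polish space. Then $x\mapsto\mathbb P[\mathsf Y\mid\mathsf X=x]$ is computable on a set of $\mathbb P_{\mathsf X}$-measure at least $1-\delta$, uniformly in $\mathsf Y$ and the rational $\delta>0$.*

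*Proof.* Choose uniformly computable $[0,1]$-valued functions $g_0,g_1,\dots$ such that the indicator of each finite union of ideal balls is the increasing limit of an effectively given subsequence. Each $g_i(\mathsf Y)$ is bounded and almost computable. It can therefore be effectively approximated in $L^1$ by rational combinations of indicators of box events.

Conditional expectation is a contraction of $L^1$. So we can compute test functions $\varphi_{ij}$ within $\delta2^{-i-2j-2}$ of $\mathbb E[g_i(\mathsf Y)\mid\mathsf X=\cdot\,]$ in $L^1(\mathbb P_{\mathsf X})$. By Markov's inequality, outside a set of measure at most $\delta$, the pointwise error is at most $2^{-j}$ for all $i$ and $j$. On the remaining set, the conditional probabilities of c.e. open sets are uniformly lower semicomputable. This is equivalent to the claim [Ackerman et al. 2019, Lem. 4.7]. ∎

## 4. A Normal Form for Observations

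An observation need not have a density. We repair this by recording a smallest manifold on which it lies, together with its coordinates on that manifold.

**Definition 4.1 (Sheet).** A **sheet** of dimension $d$ is a set
$$\Gamma=\{(\ell,x):x\in\mathbb R^m,\ x_S\in V,\ x_{S^c}=\gamma(x_S)\},$$
where $|S|=d$, the set $V$ is an open box, and $\gamma$ is an expression defined on $\overline V$.

Enumerate all sheets as $\Gamma_0,\Gamma_1,\dots$. A program can decide membership in any one of them. Every point $x$ lies on a sheet, since we may take $d=m$. Let $\tau(x)$ be the least index among the sheets of least dimension containing $x$, and put
$$\theta(x):=(\tau(x),\,x_S)\in\mathbb X,$$
where $S$ is the coordinate set of $\Gamma_{\tau(x)}$. The map $\theta$ is Borel. It has a left inverse $\iota$, sending $(j,y)$ to the point of $\Gamma_j$ over $y$. Conditioning on $\theta(\mathsf X)$ is thus the same as conditioning on $\mathsf X$.

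The definition of $\tau$ minimizes over infinitely many sheets. The next lemma lets us read off the minimum from a derivative.

**Lemma 4.2.** *Let $f$ be an expression defined at a generic point $z$. The least dimension of a sheet containing $(\ell,f(z))$ is $\operatorname{rank}Df(z)$. For every such sheet of least dimension, $Df_S(z)$ is surjective.*

*Proof.* If a sheet contains the point, then $f_{S^c}-\gamma\circ f_S$ vanishes at $z$, and hence near $z$. Therefore $\operatorname{rank}Df(z)=\operatorname{rank}Df_S(z)\le|S|$. It remains to find a sheet whose dimension is the rank $d$.

By genericity, the rank is $d$ throughout a neighborhood of $z$. Choose $S$ and $I$ of size $d$ such that $\partial f_S/\partial z_I$ is nonsingular at $z$. Then $F=(f_S,z_{I^c})$ has a local inverse that is an expression. On a small box around $F(z)$, the map $(y,w)\mapsto f(F^{-1}(y,w))$ has rank $d$, and its $S$-part is $y$. So it does not depend on $w$. Fixing a rational $w_0$ in the box gives the required sheet, with $\gamma(y)=f_{S^c}(F^{-1}(y,w_0))$. ∎

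**Proposition 4.3.** *For every deterministic program $G$, the map $\theta\circ G$ has a regular presentation computable from $\mathrm{Zero}$, uniformly in $G$. Moreover, $G(Q_i)\subseteq\Gamma_j$ whenever $Q_i$ has label $j$.*

*Proof.* Let $G_j$ run $G$ and then test the output for membership in $\Gamma_0,\dots,\Gamma_j$. Enumerate the pairs $(Q,j)$ with the following properties, where $S$ is the coordinate set of $\Gamma_j$ and $G=(\ell,f)$ on $Q$.

1. The cube $Q$ is resolved for $G_j$.
2. On $Q$, the output lies in $\Gamma_j$ and in no earlier sheet of the same dimension.
3. For some $I$, the map $(f_S,z_{I^c})$ has an inversion box with $\overline Q$ in its interior.

These conditions are semidecidable relative to $\mathrm{Zero}$.

Suppose that they hold and that $z\in Q$ is generic. By (3), the rank of $Df(z)$ is at least $|S|$. By Lemma 4.2, no sheet of smaller dimension contains $G(z)$. So (2) gives $\theta(G(z))=(j,f_S(z))$.

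Conversely, let $z$ be a generic point of the domain of $G$, and let $j=\tau(G(z))$. By Lemmas 2.5 and 4.2, all three conditions hold for small cubes around $z$. ∎

## 5. A Universal Conditioning Program

In the coordinates of the previous section, conditioning can be carried out by rejection sampling.

**Theorem 5.1.** *For every library there is a single program over that library with the following property. Given the code of a model, a rational $\varepsilon>0$, and $x\in\mathbb X$, it almost surely halts and either reports failure or returns a trace $u$ with $G(u)=x$. Its error is at most $\varepsilon$.*

*Proof.* The program can answer an instance $(t,W)$ of $\mathrm{Zero}$ by evaluating $t$ at a uniform random point of $W$ and testing the result. Almost surely all of its answers are correct. It can therefore enumerate the regular presentation of $\theta\circ G$ from Proposition 4.3. Write $j_i$ for the label of $Q_i$.

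The volumes of the $Q_i$ sum to one. The program finds $L$ such that $E=Q_1\cup\dots\cup Q_L$ has volume greater than $1-\varepsilon/2$. It finds a rational $c>0$ with $|\det DF_i|\ge c$ on $\overline{Q_i}$ for all $i\le L$. Let $a$ be the total volume of the boxes $V$ of the sheets $\Gamma_{j_1},\dots,\Gamma_{j_L}$, and choose an integer $R\ge2aL/(c\varepsilon)$.

Among those of $\Gamma_{j_1},\dots,\Gamma_{j_L}$ that contain $x$, the program selects the sheet $\Gamma_j$ of least dimension, breaking ties by least index. It fails if there is none. It sets $y=x_S$ and repeats the following round up to $R$ times, failing if no round returns.

1. Choose $i\in\{1,\dots,L\}$ uniformly. End the round unless $j_i=j$.
2. Draw $w$ uniformly from $(0,1)^{I_i^c}$. End the round unless $(y,w)\in F_i(Q_i)$.
3. Put $u=F_i^{-1}(y,w)$, and return $u$ with probability $c/|\det DF_i(u)|$.

The test in step 2 is effective. Indeed, the domain of $F_i^{-1}$ and the complement of $F_i(\overline{Q_i})$ are c.e. open sets that cover the space, and on the first of them we can apply $F_i^{-1}$ and compare. A returned trace satisfies $G(u)\in\Gamma_j$ and $G(u)_S=x_S$, so $G(u)=x$.

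To bound the error, define for $x'=(j,y)$ the finite measure
$$\kappa(x',\cdot):=\sum_{i\le L,\ j_i=j}\ \int_{\{w\,:\,(y,w)\in F_i(Q_i)\}}\frac{\boldsymbol\delta_{F_i^{-1}(y,w)}}{|\det DF_i(F_i^{-1}(y,w))|}\,\mathrm dw,$$
and let $q(x')$ be its mass. By change of variables, the law of $(\theta(\mathsf X),\mathsf U)$ restricted to $\{\mathsf U\in E\}$ is $\lambda(\mathrm dx')\,\kappa(x',\mathrm du)$. In particular, the law of $\theta(\mathsf X)$ dominates $q\lambda$.

If $q(\theta(x))>0$, then $\tau(x)$ is one of the $j_i$, and so the program selects $(j,y)=\theta(x)$. One round then returns a trace with subprobability distribution $(c/L)\,\kappa(\theta(x),\cdot)$. Hence the laws of $(\theta(\mathsf X),\mathsf U)$ and $(\theta(\mathsf X),\mathsf U')$ both dominate
$$\bigl(1-(1-cq(x')/L)^R\bigr)\,\lambda(\mathrm dx')\,\kappa(x',\mathrm du).$$
The function $q$ vanishes outside a set of measure at most $a$, and $s(1-s)^R\le1/R$ for $s\in[0,1]$. The displayed measure therefore has mass at least $\lambda(E)-aL/(cR)\ge1-\varepsilon$. ∎

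The tolerance cannot be removed.

**Proposition 5.2.** *There is a tie-free algebraic model for which no program, over any library, has error zero.*

*Proof.* We use the example of Ackerman et al. [2019, §5]. A fair coin decides whether $\mathsf X$ is uniform on $(0,1)$ or is a random rational, with every rational in $(0,1)$ having positive probability.

A sampler with error zero reports the uniform alternative almost surely, for Lebesgue-almost every $x$. View this report as the output of a deterministic program applied to $x$ and the sampler's draws. By Lemma 2.5, the report is made throughout some cube. It is then made with positive probability at some rational $x$. That point is an atom of $\mathsf X$, and there the uniform alternative has posterior probability zero. ∎

## 6. Conditioning is Computable When Simulation Is

We now pass to Turing machines, which cannot test real numbers for equality.

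**Lemma 6.1.** *Let $G$ be the replay map of a model, and let $\theta$ be formed from the sheets of any library. A regular presentation of $\theta\circ G$ uniformly yields an inference algorithm for the model.*

*Proof.* Let $B$ be a box event. The event $B\cap\{\mathsf U\in Q_i\}$ is empty or is given by an open box $Q_i'$, possibly in more coordinates than $Q_i$. Extend $F_i$ by the identity on any extra coordinates. The image under $F_i$ of Lebesgue measure on $Q'_i$ has density
$$\mathbf 1_{F_i(Q_i')}\big/\,|\det DF_i\circ F_i^{-1}|,$$
which is lower semicomputable. Integrating out the auxiliary coordinates and summing over $i$ preserve lower semicomputability. We obtain a lower semicomputable density $p_B$ of the measure $\mathbb P(B\cap\{\theta(\mathsf X)\in\cdot\,\})$.

We can compute test functions increasing to $p_B$, and we know its integral $\mathbb P(B)$. Hence $p_B$ is computable in $L^1(\lambda)$. So is the density $p$ of $\theta(\mathsf X)$. Since $\mathbb P[B\mid\mathsf X]=(p_B/p)(\theta(\mathsf X))$, every test function $\varphi$ satisfies
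$$\mathbb E\,\bigl|\mathbb P[B\mid\mathsf X]-\varphi(\mathsf X)\bigr|=\int\bigl|p_B-(\varphi\circ\iota)\,p\bigr|\,\mathrm d\lambda .$$
The right side is computable, because $\varphi\circ\iota$, extended by zero, is bounded and is computable off the boundaries of the boxes $V$. Search for a $\varphi$ that makes it less than $\varepsilon$. The search ends because test functions are dense. ∎

**Theorem 6.2.** *For every library, the following are equivalent.*

1. *The distribution $\mathbb P_{\mathsf X}$ of every model is computable, uniformly in the model.*
2. *There is an inference algorithm for the class of all models.*
3. *Each tie-free model, taken individually, has an inference algorithm.*
4. *The problem $\mathrm{Zero}$ is decidable.*

*Proof.* Assume (4). A computable presentation of $G$ exhibits $\mathsf X$ as a $\mathbb P$-almost computable random variable, which gives (1). Proposition 4.3 and Lemma 6.1 give (2), and (2) implies (3).

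Assume (1). Given $(t,W)$, consider the model that draws $z$ uniformly from $W$ and reports whether $t(z)=0$. Its distribution is one of two point masses, and so computing it decides the instance.

Assume (3), and list the instances as $(t_e,W_e)$ for $e\ge1$. Consider the tie-free model that sets $\mathsf C=\mathbf 1\{\omega_1<\frac12\}$, chooses $e$ with probability $2^{-e}$, draws $z$ uniformly from $W_e$, and outputs $(e,\mathsf C\,t_e(z))$. The point $(e,0)$ has mass at least $2^{-e-1}$. The conditional probability there that $\mathsf C=1$ is $\frac12$ if $t_e$ vanishes identically, and $0$ otherwise. Inference with $\varepsilon=2^{-e-4}$ gives this value to within $\frac18$. ∎

**Corollary 6.3.** *The algebraic language has an inference algorithm for all models. The language with library $\{\exp\}$ has one if and only if the first-order theory of $\mathbb R_{\exp}=(\mathbb R,+,\times,<,\exp)$ is decidable. In particular, it has one if Schanuel's conjecture holds.*

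*Proof.* Graphs of expressions are effectively definable in the real field and in $\mathbb R_{\exp}$, respectively. So decidability of the theory implies decidability of $\mathrm{Zero}$. The real field is decidable [Tarski 1951], and Schanuel's conjecture implies that $\mathbb R_{\exp}$ is decidable [Macintyre and Wilkie 1996].

For the converse, we use two known results.

- The theory of $\mathbb R_{\exp}$ is axiomatized by a computable set of sentences together with its true existential sentences [Macintyre and Wilkie 1996].
- If $g\in\mathbb Z[z_1,\dots,z_n,e^{z_1},\dots,e^{z_n}]$ has a real zero, then it vanishes at a nonsingular solution of some system $F=0$ of $n$ equations from the same ring [Wilkie 1996, Thm. 5.1].

Every existential sentence can be effectively rewritten to say that such a $g$ has a zero. This holds exactly when there are an $F$ and an inversion box $W$ such that $0\in F(W^\circ)$ and the constant expression $g(F^{-1}(0))$ is zero. If $\mathrm{Zero}$ is decidable, this condition is semidecidable. The complete theory then has a c.e. axiomatization, and so is decidable. ∎

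For a large class of models, no transcendental identity needs to be tested.

**Theorem 6.4.** *For every library, there is an inference algorithm for the models given in the form $\mathsf X=G_1(\mathsf Z)$, where $\mathsf Z$ is the output of a tie-free model, $\mathbb P_{\mathsf Z}\ll\lambda$, and $G_1$ is a deterministic algebraic program. In particular, there is one for all tie-free models whose observation has a density.*

The algorithm is given neither the density nor any bound on it. The program $G_1$ may introduce repeated coordinates, censoring, or polynomial constraints.

*Proof.* Write $\mathsf Z=G_0(\mathsf U)$, and form $\theta$ from the algebraic sheets. The map $G_0$ has a computable presentation, because the model is tie-free. The map $\theta\circ G_1$ has a computable regular presentation, by Proposition 4.3 and Tarski's theorem.

Since $\mathbb P_{\mathsf Z}\ll\lambda$, almost every trace lies in a small subcube of the first presentation whose closure is mapped into a cube of the second. Enumerating these subcubes and composing the expressions gives a presentation of $\theta\circ G_1\circ G_0$. Also, $\theta(\mathsf X)$ has a density, because submersions pull null sets back to null sets.

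By Sard's theorem, the critical values of each expression in this presentation form a null set. As $\theta(\mathsf X)$ has a density, the critical points in each cube form a null set as well. Around every other generic point we can find a subcube and an inversion box as in Definition 2.6. This makes the presentation regular, and Lemma 6.1 applies. ∎

The observation constructed by Ackerman et al. [2019, §7] has a density. By Theorem 6.4 and Lemma 3.3, their joint distribution cannot be generated by a tie-free model over any library.

## 7. The Geometry of Time-Bounded Programs

The preceding algorithms use unbounded search. To obtain efficient ones, we restrict the primitives to a standard list and count operations.

**Definition 7.1 (Elementary program).** A program is **elementary** if its real operations, apart from draws and tests, are the following:

- loading an arbitrary real constant;
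- the field operations, and square roots of positive numbers;
- $\exp$, $\arctan$, the standard normal distribution function $\Phi$, and their inverses.

It is **rational** if it uses only the field operations and the constants $0$ and $1$. A model has **$T$ steps** if no run executes more than $T$ real instructions, counting one for each output coordinate.

A model with unbounded running time can be stopped after $T$ steps with a special label. This changes the joint distribution by at most the probability of a longer run.

Fix a $T$-step elementary model, with $T\ge2$. At the cost of doubling $T$, we assume that it begins by drawing $n\le T$ numbers and draws no more. So $\mathsf U$ is uniform on $(0,1)^n$.

A **path** $\beta$ is the sequence of test outcomes of a halting run. Along $\beta$ the model is a straight-line program. Let $D_\beta\subseteq(0,1)^n$ be the open set where its operations are legal and the nonzero outcomes in $\beta$ occur. The registers are analytic on $D_\beta$. We write $f$ for the real part of the output, leaving $\beta$ implicit.

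A **branch** is a connected component of some $D_\beta$ on which all registers that $\beta$ declares to be zero vanish identically. Every point of such a branch follows $\beta$. The branches are disjoint, and they cover almost all of $(0,1)^n$.

### 7.1 Tame Sets

For each instruction $z=\sqrt y$, $\log y$, $\arctan y$, $\Phi(y)$, or $\Phi^{-1}(y)$, add instructions computing $1/z$, $1/y$, $1/(1+y^2)$, $e^{-y^2/2}$, or $e^{z^2/2}$, respectively. There are still $O(T)$ registers, each written once. By the chain rule, every partial derivative of a register is now a polynomial of degree $O(T)$ in the registers.

Consider functions on $D_\beta$, on $D_\beta\times D_\beta$, or on $D_\beta\times\mathbb R^d$ with $d\le T$. Such a function is **tame** if it is a real polynomial of degree $T^{O(1)}$ in the registers and the extra coordinates. A **tame set** is a union of connected components of a set defined by $O(T)$ tame equations and strict inequalities. The implied constants are absolute, and are fixed by the uses below.

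We use the following form of Khovanskii's theorem [Khovanskii 1991; Gabrielov and Vorobjov 2004, Cor. 3.3]. Let $e_1,\dots,e_r$ be analytic functions on $\mathbb R^s$. Suppose that each partial derivative of $e_i$ is a polynomial of degree at most $\Delta$ in the coordinates and $e_1,\dots,e_i$. Then the common zero set of finitely many polynomials of degree at most $\Delta$ in the coordinates and the $e_i$ has at most $2^{r^2}(2s\Delta)^{O(s+r)}$ connected components.

**Lemma 7.2.** *There is an $N=2^{O(T^2)}$, with $N\ge3^T$, that bounds both the number of branches and the number of components of each tame set. Without transcendental operations, one can take $N=2^{O(T\log T)}$.*

*Proof.* Introduce a variable for each register. Express each instruction by an equation, writing $z=\log y$ as $y=e^z$, writing $z=\sqrt y$ as $z^2=y$ with $z>0$, and so on. Replace each inequality $g>0$ by $gv^2=1$ for a new variable $v$.

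The resulting zero set in $\mathbb R^{O(T)}$ projects onto the set defined by the original conditions. Khovanskii's theorem applies to it, using the functions $e^y$, the pairs $(1+y^2)^{-1},\arctan y$, and the pairs $e^{-y^2/2},\Phi(y)$. Here $r=O(T)$, and $r=0$ if there are no transcendental operations. Finally, there are at most $3^T$ paths. ∎

From now on, $K$ denotes a quantity bounded by a fixed power of $N$, which may change from line to line. It does not depend on the constants in the program.

A discrete tame set has at most $N$ points. Let $M$ be a tame $d$-dimensional manifold, and let $\Psi\colon M\to\mathbb R^d$ be tame. Almost every fiber of $\Psi$ is discrete, by Sard's theorem. The area formula then gives, for Borel sets $B$,
$$\int_{\Psi^{-1}(B)}|\mathrm d\Psi_1\wedge\dots\wedge\mathrm d\Psi_d|\le N\lambda(B).\tag{1}$$

Write $[u]_k=\lfloor2^ku\rfloor$, coordinatewise. Let $\mathrm{Av}_k$ be the operator that averages a function over each dyadic cube of side $2^{-k}$.

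**Lemma 7.3.** *Let $M$ be a tame $d$-dimensional manifold, and let $\Psi\colon M\to(0,1)^d$ be a tame local diffeomorphism. Then $\nu(y):=\#\Psi^{-1}(y)$ satisfies $\|\nu-\mathrm{Av}_k\nu\|_1\le2dN2^{-k}$.*

*Proof.* The preimage of a line parallel to a coordinate axis is a tame curve. On each of its at most $N$ components, $\Psi$ is strictly monotone. So the restriction of $\nu$ to the line is a sum of at most $N$ indicators of intervals. Averaging in this one coordinate changes $\nu$ by at most $2N2^{-k}$ in $L^1$. The operator $\mathrm{Av}_k$ is the product of $d$ such averages, each of which is a contraction. ∎

### 7.2 Small Jacobians and Nearby Preimages

Fix a set $S$ of $d$ output coordinates. For each set $I$ of $d$ input coordinates, define
$$J_I:=\det\frac{\partial f_S}{\partial u_I},\qquad J:=\Bigl(\sum_IJ_I^2\Bigr)^{1/2},\qquad h_I:=\frac{|J_I|}{J^2},\qquad F_I:=(f_S,u_{I^c}).$$
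Empty determinants equal $1$. By the Cauchy–Binet formula, $J^2=\det(Df_S\,Df_S^{\top})$. The functions $J_I$ and $J^2$ are tame. For $t>0$, the condition $h_I>t$ is the tame inequality $J_I^2>t^2J^4$.

Where $J>0$, we have $h_I\le1/J$ and $\sum_Ih_I|J_I|=1$. For measurable $g\ge0$ vanishing outside $\{J>0\}$, change of variables gives
$$\int_{D_\beta} g\,h_I\,|J_I|\,\mathrm du=\iint\ \sum_{u\,:\,F_I(u)=(y,w)}g(u)\,h_I(u)\ \mathrm dy\,\mathrm dw.\tag{2}$$

**Lemma 7.4.** *For every branch $A$, with the convention $\sup\emptyset=0$,*
$$\int_{\mathbb R^d}\sup\{1/J(u):u\in A,\ f_S(u)=y\}\,\mathrm dy\le2^nN .$$

*Proof.* The case $d=0$ is trivial. The set $D_\beta$ is defined by $O(T)$ inequalities $g_i>0$ of degree at most two in the registers. List them in order of execution, so that each $g_i$ is continuous on the open set where its predecessors are positive. Put $\rho=\sum_i1/g_i$.

At a boundary point of $A$ some inequality fails. The first $g_i$ that fails is continuous there, and so vanishes there. Hence $\rho$ has compact sublevel sets in $A$.

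Let $\delta>0$. By Sard's theorem, the map
$$(u,\xi)\mapsto Df_S(u)^{\top}\xi-\nabla(J^2+\delta\rho)(u)$$
on $A\times\mathbb R^d$ has a regular value $c$ with $|c|<\delta$. Its level set $M$ at $c$ is a $d$-dimensional manifold. It is tame, as we see by clearing denominators.

Let $\sigma_\delta(y)$ be the sum of $1/J(u)$ over all $(u,\xi)\in M$ with $f_S(u)=y$ and $J(u)>0$. The pullback of the volume form under $f_S$ is $\sum_IJ_I\,\mathrm du_I$, and $|J_I|\le J$. By the area formula and (1),
$$\int\sigma_\delta(y)\,\mathrm dy\le\sum_I\int_M|\mathrm du_I|\le2^nN .$$

Now let $y\in f_S(A)$ be a regular value of $f_S$. The function $J^2+\delta\rho+c\cdot u$ attains its minimum on the fiber over $y$, at some point $u_\delta$. By Lagrange multipliers, $(u_\delta,\xi)\in M$ for some $\xi$. Thus $\sigma_\delta(y)\ge1/J(u_\delta)$.

Every $u$ in the fiber satisfies $J(u_\delta)^2\le J(u)^2+\delta\rho(u)+2n\delta$. So $\liminf\sigma_\delta(y)\ge1/J(u)$ along any sequence $\delta\to0$. The critical values form a null set, and Fatou's lemma completes the proof. ∎

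**Lemma 7.5.** *Let $O=\{u\in D_\beta:J_I(u)\ne0\}$. The set of $u\in O$ for which some other $u'\in O$ has $F_I(u')=F_I(u)$ and $[u']_k=[u]_k$ has measure at most $K2^{-k}$.*

*Proof.* The set $M=\{(u,u')\in O\times O:F_I(u)=F_I(u')\}$ is a tame $n$-dimensional manifold, and both of its projections are local diffeomorphisms. Put
$$\nu_j(u):=\#\{u':(u,u')\in M,\ u'_j<u_j\}.$$
By Lemma 7.3, there is a set $E$ of measure at most $K2^{-k}$ outside which every $\nu_j$ equals the integer nearest to $\mathrm{Av}_k\nu_j$.

If $(u,u')\in M$ and $u'_j<u_j$, then $\nu_j(u')<\nu_j(u)$. So if $u$ and $u'$ are as in the statement, one of them lies in $E$. It remains to bound the measure of the first projection of
$$M^*:=\{(u,u')\in M:u'\in E,\ |u-u'|<2^{-k}\}.$$

Write $\mathrm du$ and $\mathrm du'$ for the two volume forms. The measure in question is at most
$$\int_{M^*}|\mathrm du|\le\int_{M^*}|\mathrm du'|+\int_{M^*}|\mathrm du-\mathrm du'| .$$
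The first term on the right is at most $N\lambda(E)$, by (1). For the second, we have
$$\mathrm du-\mathrm du'=\sum_{j=1}^n\mathrm du'_1\wedge\dots\wedge\mathrm du'_{j-1}\wedge\mathrm d(u_j-u'_j)\wedge\mathrm du_{j+1}\wedge\dots\wedge\mathrm du_n .$$
Each summand is the pullback of the volume form under a tame map that sends $M^*$ into a box of volume $2^{1-k}$. Another application of (1) finishes the proof. ∎

## 8. Conditioning Reduces to Constraint Solving

A posterior sample is, in particular, a solution of $G(u)=x$. We now show that the ability to find arbitrary solutions of constraints suffices to find correctly distributed ones. The idea is to guess the low-order digits of the free coordinates of the trace. This leaves a finite weighted set of candidates, to which hashing applies.

**Definition 8.1 (Solver).** A **solver** is an oracle that receives a deterministic elementary program, with its real constants and a time bound in unary. It returns some input that the program accepts within that time, or reports that there is none. A **maximizing call** returns an accepted input that maximizes a designated output, provided that the maximum is attained.

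For programs using only field operations and real constants, an ordinary call is the search version of the existential theory of the reals.

In this section, $T$ also bounds the description length of the model and its number of discrete steps. The quantities $J_I$, $J^2$, and $h_I$ at a trace $u$ refer to the path that $u$ follows. They can be evaluated in $T^{O(1)}$ steps, by automatic differentiation and linear algebra.

The **greedy basis** of a matrix is the set of rows obtained by scanning them in order and keeping each row that is independent of those already kept.

**Lemma 8.2.** *With at most $T$ solver calls one can compute a set $S(x)$ such that, for almost every $u$, the set $S(G(u))$ is the greedy basis of $Df(u)$.*

*Proof.* Start with $S=\emptyset$ and scan the output coordinates. Add $j$ to $S$ unless there is a trace $u'$ with $G(u')=x$ at which the rows of $Df$ indexed by $S\cup\{j\}$ are dependent.

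Fix a set $S'$ of rows. If they are dependent at $\mathsf U$, then $\mathsf U$ itself is such a trace. On the event that they are independent at $\mathsf U$, the vector $\mathsf X_{S'}$ has an absolutely continuous law. By Sard's theorem, it is then almost surely not a critical value of $f_{S'}$ for any path. So each test almost surely agrees with the corresponding test at $\mathsf U$. ∎

Take $S=S(\mathsf X)$ in the notation of Section 7.2. Given $\mathsf U$, choose $\mathsf I=I$ with probability $J_I(\mathsf U)^2/J(\mathsf U)^2$. Let $\mathsf V$ be the vector of fractional parts of $2^k\mathsf U_{\mathsf I^c}$. Let $\mathsf V'$ be a vector of the same length that, given $\mathsf X$, consists of independent uniform draws.

**Lemma 8.3.** *The laws of $(\mathsf X,\mathsf V)$ and $(\mathsf X,\mathsf V')$ are within $K2^{-k/2}$ in total variation.*

*Proof.* There are at most $N$ possible sets $S$, so we may fix one, of size $d$. By analyticity, the greedy basis is almost everywhere constant on each branch, and its size bounds the rank throughout the branch. Let $\mathcal A$ consist of the points with $J>0$ in branches whose basis is $S$. By Lemma 8.2, $\mathcal A$ differs from $\{u:S(G(u))=S\}$ by a null set.

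On $\mathcal A$, every row of $Df$ is a combination of the rows of $Df_S$. So within a branch, $f$ is constant on each component of the tame manifold $\{J>0,\ f_S=y\}$. Hence $G(\mathcal A)$ has at most $N^2$ points over any $y\in\mathbb R^d$. By the constant rank theorem it is a countable union of graphs, and it carries the $\sigma$-finite measure
$$\mu(B):=\int\#\{x\in B\cap G(\mathcal A):x_S=y\}\,\mathrm dy .$$

By (2), on the event $\{\mathsf U\in\mathcal A\}$ the triple $(\mathsf X,\mathsf I,\mathsf U_{\mathsf I^c})$ has density
$$r(x,I,w)=\sum_{u\in\mathcal A\,:\,G(u)=x,\ u_{I^c}=w}h_I(u)\tag{3}$$
with respect to the product of $\mu$, counting measure, and Lebesgue measure. Let $p(x)$ be its first marginal density, and let $\eta>0$.

If some $u\in\mathcal A$ has $G(u)=x$ and $J(u)p(x)\le\eta$, then $p(x)$ is at most $\eta$ times the supremum of $1/J$ over $\mathcal A\cap G^{-1}(x)$. Lemma 7.4 therefore gives
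$$\mathbb P\{\mathsf U\in\mathcal A,\ J(\mathsf U)\,p(\mathsf X)\le\eta\}\le\eta\int\sup_{\mathcal A\cap G^{-1}(x)}\frac1J\ \mu(\mathrm dx)\le K\eta .$$
Let $\tilde r$ be the part of the sum (3) with $J(u)p(x)>\eta$. Then $\|r-\tilde r\|_1\le K\eta$, and each remaining term is less than $p(x)/\eta$. For $0<p(x)<\infty$ we thus have
$$\tilde r(x,I,w)=\sum_A\int_0^{p(x)/\eta}\#\{u\in M_{A,t}:u_{I^c}=w\}\,\mathrm dt,$$
where $A$ ranges over the branches with basis $S$, and
$$M_{A,t}:=\{u\in A:G(u)=x,\ J(u)>\eta/p(x),\ h_I(u)>t\}.$$

Replace the condition $G(u)=x$ by $f_S(u)=x_S$. The result is a tame $(n-d)$-dimensional manifold on which $u\mapsto u_{I^c}$ is a local diffeomorphism, and $M_{A,t}$ is a union of its components. So Lemma 7.3 applies to $M_{A,t}$.

Let $\mathrm{Av}_k$ act on $w$ alone. Summing over $A$ and $I$, and integrating over $t$ and $x$, we obtain $\|\tilde r-\mathrm{Av}_k\tilde r\|_1\le K2^{-k}/\eta$. With $\eta=2^{-k/2}$, it follows that $\|r-\mathrm{Av}_kr\|_1\le K2^{-k/2}$.

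Under the density $\mathrm{Av}_kr$, the marginal of $x$ is unchanged, and the fractional parts of $2^kw$ are uniform and independent of $x$. ∎

Define the set of **candidates**
$$\Xi(x,v):=\{(I,u):G(u)=x,\ J_I(u)\ne0,\ 2^ku_{I^c}\equiv v\pmod 1\}.$$
A candidate has **weight** $h_I(u)$. Its **name** is a bit string, of fixed length $s=O(kT)$, that encodes $I$, the path of $u$, and $[u]_k$. The candidates with a given name form a discrete tame set, so $\Xi(x,v)$ is finite.

**Lemma 8.4.** *Given $(\mathsf X,\mathsf V)$, the pair $(\mathsf I,\mathsf U)$ is distributed on $\Xi(\mathsf X,\mathsf V)$ in proportion to weight. The probability that it shares its name with another candidate is at most $K2^{-k}$.*

*Proof.* Fix $S$ and $\mathcal A$ as above. By (2), the first claim holds if candidates are required to have $u\in\mathcal A$. Any other candidate has $u$ in the null set $\{u:S(G(u))=S\}\setminus\mathcal A$. The smooth maps $F_I$ carry null sets to null sets, and $(\mathsf X_S,\mathsf V)$ has an absolutely continuous law on $\{\mathsf U\in\mathcal A\}$. So almost surely there are no other candidates.

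Two candidates with the same name have the same $u_{I^c}$, and hence the same value of $F_I$. The second claim follows from Lemma 7.5, summed over $\beta$, $S$, and $I$. ∎

**Lemma 8.5.** *For a rational model, there is a bound $\Lambda=k\,2^{T^{O(1)}}$ such that $|\log_2h_{\mathsf I}(\mathsf U)|\le\Lambda$ with probability at least $1-K2^{-k}$.*

*Proof.* On each path, an $h_I$ that is not identically zero has the form $|P_1/P_2|$, where $P_1$ and $P_2$ are nonzero integer polynomials computed by circuits of size $T^{O(1)}$. Their degrees are at most some $\Delta=2^{T^{O(1)}}$, and their absolute values on the unit cube are at most $2^\Delta$.

A nonzero integer polynomial of degree at most $\Delta$ in $n$ variables has absolute value at least $(\delta/(2n\Delta))^{n\Delta}$ outside a subset of the cube of measure $\delta$. To see this, factor it in its last variable. Discard the points where that variable is within $\delta/(2n\Delta)$ of a root, which costs measure at most $\delta/n$. Repeat with the leading coefficient, until a nonzero integer remains.

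Take $\delta=2^{-k}$, and sum over $\beta$, $S$, and $I$. ∎

Our last ingredient is the discrete sampling theorem [Jerrum et al. 1986; Bellare et al. 2000]. A nonempty set $\Sigma\subseteq\{0,1\}^{s'}$ can be sampled to within total variation $\varepsilon$ of uniform in time polynomial in $s'$ and $\log(1/\varepsilon)$. The algorithm accesses $\Sigma$ only by asking whether some tuple of members of $\Sigma$, of polynomial length, satisfies a given Boolean circuit.

**Theorem 8.6.** *There is a randomized algorithm with access to a solver that, given an elementary model with description length and running time at most $T$, a tolerance $\varepsilon$, and an observation, samples a trace with error at most $\varepsilon$ in time polynomial in $T$ and $\log(1/\varepsilon)$. It makes one maximizing call. For rational models it makes none, and its queries use only field operations and real constants.*

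*Proof.* Choose $k=O(T^2+\log(1/\varepsilon))$ so large that the error terms $K2^{-k/2}$ below total at most $\varepsilon/2$. On input $x$, compute $S(x)$ and draw $v$ uniformly. A program can check in polynomial time whether a pair is a candidate, and can compute its name and weight.

Next find a number $t$ such that the largest weight lies in $[t/2,t]$. In general, one maximizing call does this. For a rational model, first discard the candidates whose weights lie outside $[2^{-\Lambda},2^\Lambda]$. Then find $t=2^e$ by binary search on the integer $e$, forming powers of two by repeated squaring. If no candidate remains, fail.

Let $\Sigma$ be the set of pairs consisting of a name and an integer $a\in\{1,\dots,2^{s+k}\}$ such that some remaining candidate with that name has weight at least $a\,t\,2^{-s-k}$. The solver can answer the questions asked by the discrete sampling theorem. Sample a member of $\Sigma$ to within $\varepsilon/2$ of uniform, ask the solver for a candidate $(I,u)$ that witnesses it, and return $u$.

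Let $H$ be the total weight of $\Xi(x,v)$. Then $H\ge t/2$ and $|\Sigma|\le2^{s+k}H/t$. Call a candidate *good* if it was not discarded and no other candidate has its name. Under exactly uniform sampling, a good candidate of weight $h$ is returned with probability
$$\frac{\lfloor2^{s+k}h/t\rfloor}{|\Sigma|}\ge\frac hH-2^{1-s-k}.$$
There are at most $2^s$ good candidates. So the distance from the output to the distribution proportional to weight is at most $\varepsilon/2+2^{1-k}$, plus the fraction of $H$ carried by candidates that are not good.

Suppose that the algorithm were run with $(x,v)=(\mathsf X,\mathsf V)$. By Lemmas 8.4 and 8.5, that fraction has mean at most $K2^{-k}$, and the error is at most $\varepsilon/2+K2^{-k}$. The algorithm is actually run with $(\mathsf X,\mathsf V')$. By Lemma 8.3, this adds at most $K2^{-k/2}$. ∎

## 9. Conditioning on Finitely Many Digits

In practice, an observation is rounded before it is used. For the example of Ackerman et al. [2019, §7], no computable function says how many digits are enough, even though the density is at most $4/3$. For elementary programs, a polynomial number suffices.

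Let $\mathsf\Pi$ be the path taken by the model. Every discrete variable computed by the model is a function of $\mathsf\Pi$. So are the leading digits of any bounded real latent variable, once we add the tests that extract them. Let $[\mathsf X]_k$ consist of the label of $\mathsf X$ and the first $k$ binary digits of each coordinate.

**Theorem 9.1.** *There is an absolute constant $C$ with the following property. Consider a $T$-step elementary model whose output coordinates lie in $(0,1)$. Suppose that $\mathsf X$ has a density $p$ with $\mathbb P\{p(\mathsf X)>2^b\}\le\varepsilon$, where $b\ge0$ and $0<\varepsilon<1$. If*
$$k\ge b+2\log_2(1/\varepsilon)+CT^2,$$
*then*
$$\mathbb E\,\bigl\|\mathbb P[\mathsf\Pi\mid\mathsf X]-\mathbb P[\mathsf\Pi\mid[\mathsf X]_k]\bigr\|_{\mathrm{TV}}\le5\varepsilon .$$
*Without transcendental operations, $T^2$ can be replaced by $T\log T$.*

*Proof.* On each path, let $S$ be the set of all output coordinates. Let $p_\beta$ be the density of $\mathbb P\{\mathsf\Pi=\beta,\ \mathsf X\in\cdot\,\}$. Let $q_\beta$ be the density of the part of this measure on which $J(\mathsf U)>\eta$.

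By Lemma 7.4 and Markov's inequality, the outputs produced by points of branches with $J\le\eta$ form a set of measure at most $K\eta$. Hence
$$\sum_\beta\|p_\beta-q_\beta\|_1=\mathbb P\{J(\mathsf U)\le\eta\}\le\varepsilon+2^bK\eta .$$
By (2), with $A$ ranging over the branches of $\beta$,
$$q_\beta(x)=\sum_{A,I}\int_0^{1/\eta}\!\!\int\#\{u\in A:f(u)=x,\ u_{I^c}=w,\ J(u)>\eta,\ h_I(u)>t\}\,\mathrm dw\,\mathrm dt .$$
For fixed $A$, $I$, $t$, and $w$, the integrand is a function of $x$ of the kind treated in Lemma 7.3. So $\sum_\beta\|q_\beta-\mathrm{Av}_kq_\beta\|_1\le K2^{-k}/\eta$.

Fix one $K$ that works in both estimates, and take $\eta=\varepsilon/(2^bK)$. Write $\bar p_\beta=\mathrm{Av}_kp_\beta$ and $\bar p=\mathrm{Av}_kp$. For large enough $C$,
$$\sum_\beta\|p_\beta-\bar p_\beta\|_1\le4\varepsilon+K^22^{b-k}/\varepsilon\le5\varepsilon .$$
The two posteriors give $\beta$ the probabilities $p_\beta/p$ and $\bar p_\beta/\bar p$. Their mean distance is
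$$\frac12\sum_\beta\int\Bigl|p_\beta-\frac{\bar p_\beta}{\bar p}\,p\Bigr|\,\mathrm d\lambda\le\frac12\sum_\beta\|p_\beta-\bar p_\beta\|_1+\frac12\|\bar p-p\|_1\le5\varepsilon .\qquad∎$$

At least $b+\Omega(T)$ digits can be necessary. Take $\mathsf X=2^{-b}\omega_1$ for an integer $b$, and let the model extract the $j$th digit of $\omega_1$, which takes $O(j)$ steps. That digit is determined by $\mathsf X$, but is independent of $[\mathsf X]_k$ for $k<b+j$.

We close with the consequence for ordinary polynomial-time computation. Consider a sequence of elementary models with observations $\mathsf X_s$, whose coordinates lie in $(0,1)$, and with string-valued queries $\mathsf Y_s$ determined by the path. Call the sequence **feasible** if the following hold.

- The $s$th model has $s^{O(1)}$ steps, and $\mathsf X_s$ has a density bounded by $2^{s^{O(1)}}$.
- A probabilistic Turing machine can sample $([\mathsf X_s]_k,\mathsf Y_s)$ to within total variation $\varepsilon$ in time polynomial in $s$, $k$, and $1/\varepsilon$.

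Call the sequence **tractable** if, for each $c$, some probabilistic polynomial-time machine, given $1^s$ and access to the label and digits of $\mathsf X_s$, outputs $\mathsf Y'_s$ such that the laws of $(\mathsf X_s,\mathsf Y'_s)$ and $(\mathsf X_s,\mathsf Y_s)$ are within $s^{-c}$ for all large $s$.

**Corollary 9.2.** *Every feasible sequence is tractable relative to an NP oracle. Every feasible sequence is tractable without an oracle if and only if there are no infinitely-often one-way functions.*

*Proof.* By Theorem 9.1, it suffices to condition on $[\mathsf X_s]_k$ for some $k=s^{O(1)}$. Up to any prescribed inverse-polynomial error, $([\mathsf X_s]_k,\mathsf Y_s)$ is a polynomial-time function of a uniform seed. It therefore suffices to sample a nearly uniform seed among those that produce the observed digits, and to read off the second component.

This can be done with an NP oracle, by the discrete sampling theorem. If there are no infinitely-often one-way functions, then nearly uniform preimages under any polynomial-time function can be sampled in polynomial time, with any prescribed inverse-polynomial mean error, at all large lengths [Impagliazzo and Luby 1989].

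Conversely, let $g$ be a polynomial-time function. The model that draws $\mathsf Y_s$ uniformly from $\{0,1\}^s$ and outputs the label $g(\mathsf Y_s)$ is feasible. If it is tractable, then $g$ can be inverted with probability at least $\frac12$ at all large lengths. ∎
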